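# A short proof of the uniform dynamical Manin–Mumford theorem for $(\mathbb P^1)^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ji and Yap on the uniform dynamical Manin–Mumford conjecture for split endomorphisms of $(\mathbb P^1)^n$. The two existing proofs rest on a non-archimedean rigidity theorem. We replace that theorem, and the degeneration arguments around it, by a Vandermonde determinant and Montel's theorem.

## 1. Introduction

A rational map of degree $d\ge2$ is *exceptional* if it is conjugate to $z^{\pm d}$, to a Chebyshev polynomial or its negative, or to a Lattès map. Degrees of subvarieties of $(\mathbb P^1)^n$ refer to the Segre embedding.

**Theorem 1.** *For all $n,D\ge1$ and $d\ge2$ there is $N=N(n,d,D)$ with the following property. Let $\Phi=(f_1,\dots,f_n)$, where the $f_i\in\mathbb C(z)$ have degree $d$ and at most one of them is exceptional. Let $V\subset(\mathbb P^1)^n$ be an irreducible complex subvariety of degree at most $D$. Then the Zariski closure of $\operatorname{Prep}(\Phi)\cap V$ is a union of at most $N$ irreducible preperiodic subvarieties.*

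### Previous work

Without uniformity, this is due to Ghioca–Nguyen–Ye [GNY1, GNY2] and Mavraki–Schmidt–Wilms [MSW]. Uniform bounds were proved for common preperiodic points of quadratic polynomials [DKY], of general pairs of rational maps [DM1] and of all pairs of polynomials [GY], and for one-parameter families of curves [MS].

Theorem 1 is the main theorem of Ji and Yap [JY, Theorem 1.4]. Two proofs are known.

* Ji and Yap prove a rigidity theorem for equilibrium measures on Berkovich curves. They combine it with ultrafilter degenerations, Deligne pairings, Ingram's critical height inequality, a quantitative Zhang inequality, arithmetic Bézout, and a specialization argument.
* DeMarco and Mavraki [DM2] prove a more general theorem, allowing unequal degrees and several exceptional maps. They show that fibre powers are non-degenerate and then apply equidistribution. Their proof of non-degeneracy uses the Ji–Yap rigidity theorem, McMullen's multiplier rigidity, equidistribution along a tower of function fields, and Chambert-Loir–Ducros currents.

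### What is new

The proof is new, and the statement is that of [JY]. We follow the outline "non-degeneracy, then equidistribution" of [MS, DM1, DM2]. Its hard step is non-degeneracy, which we obtain from two observations.

1. **Non-degeneracy lifts from any hypersurface on which a marked point becomes preperiodic** (Lemma 2). The usual criteria [BE, DM1] require repelling cycles. When relations are imposed one after another, the earlier cycles need not stay repelling. Lemma 2 has no hypothesis on multipliers, and its proof is one determinant.
2. **Such a hypersurface can be chosen outside the special locus** (Lemma 6). The special locus is closed in the Euclidean topology and is a countable union of subvarieties. This is enough to apply Montel's theorem.

Besides standard facts, we quote the four published results (A)–(D) below. They date from 2022 or earlier. We use nothing from [JY] or [DM2], no non-archimedean dynamics, no multiplier rigidity and no specialization of heights. We do not assume the non-uniform theorem.

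## 2. Definitions and quoted results

Fix $\overline{\mathbb Q}\subset\mathbb C$. Varieties are irreducible and quasi-projective, and points are complex points unless stated otherwise. In a constructible set defined over $\overline{\mathbb Q}$, the algebraic points are dense for the Euclidean topology.

Let $X$ be a variety over $\overline{\mathbb Q}$ of dimension $\ell$. A *pair* $(f,a)$ on $X$ consists of morphisms $f:X\to\mathrm{Rat}_d$ and $a:X\to\mathbb P^1$ over $\overline{\mathbb Q}$. We often denote it by $a$. Put
$$a^{(k)}(x)=f_x^k(a(x)).$$
The pair is *preperiodic on* a subvariety $Z$ if $a^{(k)}=a^{(l)}$ on $Z$ for some $k>l$.

Let $\omega$ be the Fubini–Study form of mass 1. On the smooth locus of $X$, the forms $d^{-k}(a^{(k)})^*\omega$ converge to a closed positive current $T_a$, with locally uniform convergence of potentials. These currents have continuous potentials, so they and their wedge products give no mass to proper subvarieties. We write $\mu_f$ for the equilibrium measure of a rational map $f$. It has no atoms and depends weakly continuously on $f$.

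For rational maps $\varphi_i:X\dashrightarrow\mathbb P^1$, let $\deg(\varphi_1,\dots,\varphi_\ell)$ be the degree of the product map $X\dashrightarrow(\mathbb P^1)^\ell$, taken to be $0$ if this map is not dominant. For an $\ell$-tuple of pairs $A=(a_1,\dots,a_\ell)$ put
$$\operatorname{vol}(A)=\lim_{k\to\infty}d^{-k\ell}\deg\big(a_1^{(k)},\dots,a_\ell^{(k)}\big),\qquad \nu_A=T_{a_1}\wedge\dots\wedge T_{a_\ell}.$$
If $X$ is a point, the empty tuple has volume 1 and $\nu_A$ is the unit mass.

A *marked variety* is a variety $X$ over $\overline{\mathbb Q}$ with a finite list of pairs. Subvarieties inherit the list. We use the following terms.

* $X$ is *non-degenerate* if some $\ell$-tuple of its pairs has positive volume.
* A point of $X$ is *preperiodic* if all the pairs are preperiodic there.
* For $x\in X(\overline{\mathbb Q})$, $\hat h(x)$ is the sum of the canonical heights $\hat h_{f_x}(a(x))$ over the list.
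* A *small sequence* is a sequence in $X(\overline{\mathbb Q})$ along which $\hat h\to0$ and which has only finitely many terms in each proper Zariski closed subset.

The preperiodic points form a union of Zariski closed sets defined over $\overline{\mathbb Q}$. So if they are Zariski dense, the algebraic ones are too, and $X$ has a small sequence.

**(A) Equidistribution** (Yuan–Zhang [YZ, Theorem 6.1.1, Lemma 5.4.4, Theorem 6.2.3]; see also [Ga]). *The limit $\operatorname{vol}(A)$ exists and equals the mass of $\nu_A$. Let $A$ be a tuple of positive volume on a marked variety, and fix a number field of definition. Then the Galois orbits of any small sequence equidistribute to $\nu_A/\operatorname{vol}(A)$.*

To match the notation of [YZ], take the graph of $(a_1,\dots,a_\ell)$ in the polarized system $X\times(\mathbb P^1)^\ell$. Its degree for the invariant line bundle is $\ell!\operatorname{vol}(A)$. Its measure is $(\sum T_{a_i})^\ell=\ell!\,\nu_A$, since $T_a\wedge T_a=0$.

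**(B) Stable marked points** (DeMarco [De, Theorems 1.1 and 1.4]; recalled in this form in [DM1]). *If $X$ is smooth and $T_a=0$, then either $(f,a)$ is preperiodic on $X$, or it becomes constant after a Möbius conjugation over a finite extension of $\mathbb C(X)$.*

**(C) Complex rigidity** (Mavraki–Schmidt [MS, Theorem 1.10]). *Let $f,g\in\mathbb C(z)$ have degree $d$, not both exceptional. Let $C\subset(\mathbb P^1)^2$ be an irreducible curve on which both coordinates $x_1,x_2$ are non-constant. If $x_1^*\mu_f$ and $x_2^*\mu_g$ are proportional on $C$, then $C$ is preperiodic under $(f,g)$.*

Both earlier proofs also use (C).

**(D) Density** (Fakhruddin [Fa, Theorem 5.1]). *A polarized endomorphism has Zariski dense periodic points. Hence every preperiodic subvariety contains a Zariski dense set of preperiodic points.*

## 3. The lifting lemma

**Lemma 2.** *Let $X$ be a marked variety and $Z\subset X$ an irreducible closed hypersurface over $\overline{\mathbb Q}$. Suppose that one of the pairs, $(g,y)$, is preperiodic on $Z$ but not on $X$. If $Z$ is non-degenerate, then so is $X$.*

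If $X$ were degenerate, the iterates of $y$ would be infinitely many functions of bounded height with only finitely many restrictions to $Z$. A determinant rules this out. It is modelled on the one used by Baker and Rumely [BR] to compute transfinite diameters of filled Julia sets.

*Proof.* Let $\ell=\dim X$ and $K=\overline{\mathbb Q}(X)$. Choose pairs $a_2,\dots,a_\ell$ with volume $w>0$ on $Z$. We assume that $\operatorname{vol}(y,a_2,\dots,a_\ell)=0$ and derive a contradiction. The orbit of $y|_Z$ is finite. After conjugating $(g,y)$ by a constant Möbius map, we may therefore assume that no $y^{(j)}$ is identically $\infty$ on $Z$.

*Step 1: the orbit of $y$ has bounded height.* Fix $\varphi_2,\dots,\varphi_\ell$ and put $h(\varphi)=\deg(\varphi,\varphi_2,\dots,\varphi_\ell)$. Either $h$ is identically zero, or $K$ is a function field in one variable over $K_0=\overline{\mathbb Q}(\varphi_2,\dots,\varphi_\ell)$ and $h$ is its Weil height:
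$$h(\varphi)=\sum_v[\kappa(v):K_0]\max\{0,-v(\varphi)\}=h(1/\varphi).\tag{1}$$
Here $v$ runs over the places of $K/K_0$, with residue fields $\kappa(v)$.

For $f\in K(z)$ of degree $d$, fix a list of coefficients and let $h(f)$ be the sum of their heights. The usual resultant estimate gives $|h(f(\varphi))-d\,h(\varphi)|\le(2d-1)h(f)$. Telescoping, we get
$$\big|d^{-j}h(f^j(\varphi))-d^{-k}h(f^k(\varphi))\big|\le3d^{-j}h(f)\qquad(0\le j\le k).\tag{2}$$
By symmetry, this estimate applies in each entry of $\deg$.

Now put
$$h_k(\varphi)=d^{-k(\ell-1)}\deg\big(\varphi,a_2^{(k)},\dots,a_\ell^{(k)}\big).$$
Apply (2) with $j=0$ in each of the last $\ell-1$ entries in turn. This shows that $h_k(\varphi)$ is bounded in $k$ for each fixed $\varphi$. In particular $B=3\sup_kh_k(g)$ is finite. In the first entry, (2) gives
$$h_k(y^{(j)})\le d^{\,j}\cdot d^{-k}h_k(y^{(k)})+B\qquad(k\ge j).$$
Since $d^{-k}h_k(y^{(k)})\to\operatorname{vol}(y,a_2,\dots,a_\ell)=0$, we obtain
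$$\limsup_{k\to\infty}h_k(y^{(j)})\le B\qquad\text{for every }j.\tag{3}$$

*Step 2: vanishing along $Z$ forces height.* Let $v$ be the order of vanishing along a prime divisor above $Z$ in the normalization of $X$, and let $\mathcal O\subset K$ be its valuation ring.

For large $k$, the functions $a_2^{(k)},\dots,a_\ell^{(k)}$ are algebraically independent on $Z$. So $v$ is trivial on the field $K_0$ they generate, and $[\kappa(v):K_0]$ is at least their degree on $Z$. By (1),
$$\liminf_{k\to\infty}h_k(\varphi)\ge w\cdot v(\varphi)\qquad\text{for all }\varphi\in\mathcal O\setminus\{0\}.\tag{4}$$

*Step 3: the determinant.* Let $r\ge1$, $q=d^r$ and $M=q^2$. The $y^{(j)}$ are distinct elements of $\mathcal O$ with finitely many residues. Choose $M$ of them, $u_1,\dots,u_M$, with the same residue. Form the $M\times M$ determinant
$$\Delta=\det\big(u_i^{\alpha}\,g^r(u_i)^{\beta}\big),$$
with rows indexed by $i$ and columns by the $(\alpha,\beta)$ with $0\le\alpha,\beta<q$.

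Since $g$ is a morphism $X\to\mathrm{Rat}_d$, it has good reduction at $v$. Write $g^r=P/Q$, where $P,Q\in\mathcal O[z]$ have degree at most $q$ and unit homogeneous resultant. Each $Q(u_i)$ is a unit, because $g^r(u_i)\in\mathcal O$.

The $M$ polynomials $z^\alpha P^\beta Q^{q-1-\beta}\in\mathcal O[z]$ have degree less than $M$. They are linearly independent over $K$, because $1,z,\dots,z^{q-1}$ is a basis of $K(z)$ over $K(g^r(z))$. So their coefficient matrix has a determinant $c\in\mathcal O\setminus\{0\}$, and Vandermonde's formula gives
$$\Delta=\pm\,c\,\prod_iQ(u_i)^{1-q}\prod_{i<j}(u_i-u_j).$$
Hence $\Delta\ne0$ and $v(\Delta)\ge M(M-1)/2$.

On the other hand, $\Delta$ is a polynomial with integer coefficients in the $2M$ quantities $u_i$ and $g^r(u_i)$, of degree at most $q-1$ in each. All of them lie in the orbit of $y$. By (1) and (3),
$$\limsup_{k\to\infty}h_k(\Delta)\le2M(q-1)B.$$
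Comparing with (4) gives $wM(M-1)/2\le2M(q-1)B$, that is,
$$(q+1)\,w\le4B.$$
This is false for large $r$. ∎

## 4. Balanced hypersurfaces

### The parameter set

There is an integer $\kappa=\kappa(d)$ such that $f^\kappa$ has at least three distinct fixed points for every $f\in\mathrm{Rat}_d$. Indeed, the Zariski open sets $\{f:\#\mathrm{Fix}(f^{j!})\ge3\}$ increase with $j$ and cover $\mathrm{Rat}_d$. Call $f$ *normalized* if $f^\kappa$ fixes $0,1,\infty$. Every map has a normalized conjugate.

Fix $n\ge2$ and positive integers $\delta_1,\dots,\delta_n$. Let $\mathcal P$ be the set of all $s=(\Phi_s,H_s)$ such that

* $\Phi_s=(f_1,\dots,f_n)$ consists of normalized maps of degree $d$, not all exceptional;
* $H_s\subset(\mathbb P^1)^n$ is the zero set of an irreducible form $F_s$ of multidegree $(\delta_1,\dots,\delta_n)$.

This is a constructible set defined over $\mathbb Q$, inside the product of $\mathrm{Rat}_d^n$ and a projective space of forms. Exceptionality is a constructible condition because it says that $f$ is a self-covering of a Euclidean orbifold on $\mathbb P^1$, and there are finitely many Euclidean signatures [Mi].

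A *family* is a locally closed subvariety $S$, defined over $\overline{\mathbb Q}$ and contained in $\mathcal P$. We give it the empty list of pairs. The set $\mathcal P$ is a finite union of families.

For a marked variety $Y$ with a morphism to $\mathcal P$ over $\overline{\mathbb Q}$, put
$$Y^{[m]}=\{(t,p_1,\dots,p_m):t\in Y,\ p_1,\dots,p_m\in H_t\}.$$
This is irreducible, being flat over $Y$ with irreducible fibres. We mark it by the pairs of $Y$ and, for each $p_j$, the $n$ coordinate pairs $(f_i,x_i(p_j))$.

### The balanced locus

For $s\in\mathcal P$ and $1\le i\le n$, define a probability measure $\sigma_{s,i}$ on $H_s$ as follows. Choose the coordinates $x_j$, $j\neq i$, independently with laws $\mu_{f_j}$. Then choose $x_i$ uniformly among the $\delta_i$ roots of $F_s$, counted with multiplicity.

A product of atomless measures gives no mass to proper subvarieties. So the roots are almost surely defined, and $\sigma_{s,i}$ gives no mass to proper subvarieties of $H_s$. Put
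$$\Sigma=\{s\in\mathcal P:\sigma_{s,1}=\dots=\sigma_{s,n}\}.$$

The average of a continuous function over the roots is bounded. It is jointly continuous in $s$ and $(x_j)_{j\ne i}$ wherever the roots are defined. Since $\mu_f$ is weakly continuous in $f$, it follows that $\sigma_{s,i}$ is weakly continuous in $s$. Therefore **$\Sigma$ is closed in $\mathcal P$ for the Euclidean topology.**

The next lemma is the comparison of equidistribution measures used in [MS, DM1].

**Lemma 3.** *Let $Y$ be a marked variety over $\mathcal P$, with a tuple $A$ of positive volume. Then $Y^{[1]}$ is non-degenerate. If $Y^{[1]}$ has a small sequence, then $\nu_A$-almost every point of $Y$ lies over $\Sigma$.*

*Proof.* Let $A_i$ be the tuple on $Y^{[1]}$ formed by $A$ and the pairs $(f_j,x_j)$ with $j\ne i$. On $Y\times(\mathbb P^1)^{n-1}$ we have the slicing formula
$$\nu_A\wedge\bigwedge_{j\ne i}T_{x_j}=\int_Y\Big(\bigotimes_{j\ne i}\mu_{f_{j,t}}\Big)\,d\nu_A(t).$$
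For the smooth approximating forms this is Fubini's theorem, since those approximating $\nu_A$ have top degree on $Y$. It passes to the limit because the potentials converge locally uniformly.

Pull this formula back by the map $Y^{[1]}\to Y\times(\mathbb P^1)^{n-1}$ that forgets $x_i$, which is generically étale of degree $\delta_i$. We get
$$\nu_{A_i}=\delta_i\int_Y\sigma_{t,i}\,d\nu_A(t),$$
first on a dense Zariski open set, and then everywhere because neither side charges proper subvarieties. In particular $\operatorname{vol}(A_i)=\delta_i\operatorname{vol}(A)>0$.

By (A), a small sequence equidistributes to each of the measures $\nu_{A_i}/\operatorname{vol}(A_i)$. So the measure $\int\sigma_{t,i}\,d\nu_A(t)$ on $Y^{[1]}$ does not depend on $i$. By uniqueness of disintegration, $\sigma_{t,1}=\dots=\sigma_{t,n}$ for almost every $t$. ∎

Taking $Y$ to be a point gives:
$$\text{if }s\in\mathcal P(\overline{\mathbb Q})\text{ and }\operatorname{Prep}(\Phi_s)\cap H_s\text{ is Zariski dense in }H_s,\text{ then }s\in\Sigma.\tag{5}$$

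**Lemma 4.** *A point $s\in\mathcal P$ lies in $\Sigma$ if and only if $H_s$ is preperiodic under $\Phi_s$.*

*Proof.* For $k>l$, the set $\Sigma_{k,l}=\{s:\Phi_s^k(H_s)=\Phi_s^l(H_s)\}$ is constructible over $\mathbb Q$ by Chevalley's theorem. Its algebraic points lie in $\Sigma$, by (D) and (5). They are Euclidean dense in $\Sigma_{k,l}$ and $\Sigma$ is closed, so $\Sigma_{k,l}\subset\Sigma$.

Conversely, let $s\in\Sigma$, and number the coordinates so that $f_1$ is not exceptional. We slice $H_s$ into curves (compare [MSW, DM2]). Disintegrate the equality $\sigma_{s,2}=\sigma_{s,1}$ with respect to $\tau=(x_3,\dots,x_n)$, whose law is $\lambda=\bigotimes_{j\ge3}\mu_{f_j}$. For $\lambda$-almost every $\tau$, the form $F_s(\cdot,\cdot,\tau)$ is non-zero, with divisor $\sum e_CC$, and
$$\delta_2^{-1}\sum_Ce_C\,(x_1|_C)^*\mu_{f_1}=\delta_1^{-1}\sum_Ce_C\,(x_2|_C)^*\mu_{f_2}.$$
Here a pull-back by a constant map is zero.

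These measures have no atoms, and distinct components meet in finite sets. So the equality holds on each $C$ separately. In particular neither coordinate is constant on $C$. By (C), each $C$ is preperiodic under $(f_1,f_2)$.

There are only countably many preperiodic curves. Indeed, by (D) and Bézout's theorem, each is determined by its degree and finitely many points of the countable set $\operatorname{Prep}(f_1,f_2)$. So for some preperiodic curve $C$, the Zariski closed set $\{\tau:C\times\{\tau\}\subset H_s\}$ has positive $\lambda$-measure. It is therefore all of $(\mathbb P^1)^{n-2}$. Thus $H_s=C\times(\mathbb P^1)^{n-2}$, which is preperiodic. (In fact this forces $n=2$.) ∎

**Corollary 5.** *Let $Y$ be a variety over $\mathcal P$ whose image is not contained in $\Sigma$. Then the preimage $\Sigma_Y$ of $\Sigma$ is Euclidean closed and lies in a countable union of proper subvarieties of $Y$.*

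*Proof.* The set $\Sigma_Y$ is closed, and it is the union of the constructible preimages of the $\Sigma_{k,l}$. If one of these were Zariski dense, it would be Euclidean dense, and then $\Sigma_Y=Y$. ∎

## 5. Non-degeneracy

**Lemma 6.** *Let $Y$ be as in Corollary 5 and defined over $\overline{\mathbb Q}$. Let $(g,y)$ be a pair on $Y$, with $g$ normalized, that is neither constant nor preperiodic on $Y$. Then it is preperiodic on some irreducible hypersurface $Z\not\subset\Sigma_Y$ defined over $\overline{\mathbb Q}$.*

*Proof.* We may shrink $Y$ so that it is smooth. Suppose a Möbius map over an extension of $\mathbb C(Y)$ conjugates $(g,y)$ to a constant pair. It sends $0,1,\infty$ to periodic points of a constant map, so it is itself constant. Then $(g,y)$ is constant, contrary to the hypothesis. Hence $T_y\ne0$ by (B).

By Corollary 5, $T_y$ gives no mass to $\Sigma_Y$. So $T_y$ is non-zero on the open set $Y\setminus\Sigma_Y$. The maps $y^{(k)}$ are not normal on this set, since otherwise $d^{-k}(y^{(k)})^*\omega$ would tend to $0$ there.

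By Montel's theorem, some $y^{(k)}$ takes one of the periodic values $0,1,\infty$ at a point $t\notin\Sigma_Y$. Let $Z$ be a component through $t$ of the hypersurface $\{y^{(k+\kappa)}=y^{(k)}\}$. ∎

**Proposition 7.** *If $S\not\subset\Sigma$ is a family of dimension $e$, then $S^{[e]}$ is non-degenerate.*

*Proof.* We use induction on $e$. The case $e=0$ is trivial, so let $e>0$. We will construct a chain
$$S^{[1]}=Y_0\supset Y_1\supset\dots\supset Y_n$$
in which $Y_j$ is an irreducible closed hypersurface of $Y_{j-1}$, and $(f_j,x_j)$ is preperiodic on $Y_j$ but not on $Y_{j-1}$.

*A base point.* Since $\Sigma$ is closed, there is an algebraic point $s\in S\setminus\Sigma$. If some $f_i$ is non-constant on $S$, number the coordinates so that $f_n$ is non-constant. If all the $f_i$ are constant, pick $s'\in S$ with $H_{s'}\ne H_s$.

The points of $H_s$ whose first $n-1$ coordinates are preperiodic are Zariski dense in $H_s$. By (5), the preperiodic points are not. So we can choose $p\in H_s$ such that:

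* the first $n-1$ coordinates of $p$ are preperiodic and the last is not;
* only finitely many points of $H_s$ have the same first $n-1$ coordinates as $p$;
* $p\notin H_{s'}$, in the case where all the $f_i$ are constant.

*The first $n-1$ cuts.* For $1\le j\le n-1$, choose a relation $x_j^{(k)}=x_j^{(l)}$, with $k>l$, that holds at $(s,p)$. Let $Y_j$ be a component through $(s,p)$ of its locus in $Y_{j-1}$. Then $\dim Y_j\ge e+n-1-j$.

For $0\le j\le n-1$, consider the map
$$Y_j\to S\times(\mathbb P^1)^{n-1-j}$$
given by the parameter and the coordinates $x_{j+1},\dots,x_{n-1}$. On the fibre through $(s,p)$, the coordinates $x_1,\dots,x_j$ take finitely many values. By the choice of $p$, the point $(s,p)$ is therefore isolated in this fibre. Comparing dimensions, we see that the map is dominant and generically finite. It follows that, for $1\le j\le n-1$, $Y_j$ is a hypersurface in $Y_{j-1}$ and $x_j$ is not preperiodic on $Y_{j-1}$. Also $Y_{n-1}\to S$ is dominant and generically finite.

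*The last cut.* The pair $(f_n,x_n)$ is not preperiodic on $Y_{n-1}$, because it is not preperiodic at $(s,p)$.

Nor is it constant. If it were, all the $f_i$ would be constant, by our numbering. The preperiodic coordinates $x_1,\dots,x_{n-1}$ would then be constant as well. This would give $Y_{n-1}=S\times\{p\}$, contradicting $p\notin H_{s'}$.

Apply Lemma 6 on a dense Zariski open subset of $Y_{n-1}$ that is quasi-finite over $S$. Let $Y_n$ be the closure of the resulting hypersurface. Its image in $S$ is a family $S'\not\subset\Sigma$ of dimension $e-1$.

*Conclusion.* By induction, $(S')^{[e-1]}$ is non-degenerate. So is $Y_n^{[e-1]}$, because the map $Y_n^{[e-1]}\to(S')^{[e-1]}$ is dominant and generically finite, and multiplies volumes by its degree. Now apply Lemma 2 at each step of the chain
$$Y_n^{[e-1]}\subset Y_{n-1}^{[e-1]}\subset\dots\subset Y_0^{[e-1]}=S^{[e]}.$$
This shows that $S^{[e]}$ is non-degenerate. ∎

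**Corollary 8.** *If $S\not\subset\Sigma$ is a family of dimension $e$, then $S^{[e+1]}$ is non-degenerate and has no small sequence.*

*Proof.* Apply Lemma 3 to $Y=S^{[e]}$. By Corollary 5, the non-zero measure $\nu_A$ gives no mass to $\Sigma_Y$. ∎

## 6. Proof of Theorem 1

The two remaining steps are standard. For the first, compare [GGK, Lemma 4.3]. For the second, compare [GNY1, Proposition 2.1].

**Proposition 9.** *There is $E=E(n,d,\delta_1,\dots,\delta_n)$ such that, for every $s\in\mathcal P\setminus\Sigma$, some form of degree at most $E$ in each coordinate vanishes on $\operatorname{Prep}(\Phi_s)\cap H_s$ but not on all of $H_s$.*

*Proof.* We prove this on each family $S$, by induction on $\dim S$. We may assume $S\not\subset\Sigma$. By induction, we may replace $S$ by a dense Zariski open subset.

Put $m=\dim S+1$. By Corollary 8, all complex preperiodic points of $S^{[m]}$ lie in a proper closed subset $W$ defined over $\overline{\mathbb Q}$. After shrinking $S$, there is a multihomogeneous form $G_s(p_1,\dots,p_m)$, with coefficients regular on $S$, that vanishes on $W$ and does not vanish identically on any fibre $H_s^m$.

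Fix $s\in S$ and let $\Pi=\operatorname{Prep}(\Phi_s)\cap H_s$. Then $G_s$ vanishes on $\Pi^m$. Let $j\ge1$ be the least index such that $G_s$ vanishes on $\Pi^j\times H_s^{m-j}$. Choose a point of $\Pi^{j-1}\times H_s^{m-j+1}$ where $G_s\ne0$, and let its $j$-th entry vary. The resulting form vanishes on $\Pi$ but not on all of $H_s$. Its degree is bounded independently of $s$. ∎

*Proof of Theorem 1.* We use induction on $r=\dim V$, for all $D$ at once. If $V$ is preperiodic, the closure is $V$, by (D). If $V$ is a non-preperiodic point, the closure is empty. So assume that $V$ is not preperiodic and $0<r<n$.

Number the coordinates so that $x_1,\dots,x_r$ are algebraically independent on $V$. For $j>r$, the image of $V$ under $(x_1,\dots,x_r,x_j)$ is an irreducible hypersurface. By the projection formula, its equation has degree at most $D$ in each coordinate. Let $V_j\subset(\mathbb P^1)^n$ be the hypersurface with the same equation.

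For every $k$, the intersection $\bigcap_{j>r}\Phi^k(V_j)$ has finite generic fibre over $(\mathbb P^1)^r$. It contains $\Phi^k(V)$, which dominates $(\mathbb P^1)^r$ and is therefore one of its components. If all the $V_j$ were preperiodic, there would be finitely many such intersections, and $V$ would be preperiodic. So some $V_j$ is not preperiodic.

Discard the coordinates that do not occur in the equation of this $V_j$. We obtain a coordinate projection mapping $V$ onto a non-preperiodic irreducible hypersurface $H\subset(\mathbb P^1)^{n'}$, with all degrees $\delta_i$ between $1$ and $D$.

If $n'=1$, then $H$ is a non-preperiodic point, and $V$ has no preperiodic points. If $n'\ge2$, then one of the remaining maps is not exceptional. After conjugating each coordinate, which preserves multidegrees, the remaining maps and $H$ define a point of some $\mathcal P$. This point is not in $\Sigma$, by Lemma 4.

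Only finitely many sets $\mathcal P$ arise. So Proposition 9 gives a form of degree at most $E=E(n,d,D)$ in each coordinate that vanishes on $\operatorname{Prep}(\Phi)\cap V$ but not on all of $V$. By Bézout's theorem, its zero set in $V$ has at most $ED$ components, each of dimension $r-1$ and degree at most $ED$. Apply the induction hypothesis to these components. ∎

## 7. Complement: the height gap

The same proof gives the uniform Bogomolov statement of [JY]. Let $h(\Phi)$ be the sum of the heights of the conjugacy classes of the $f_i$, for a fixed Weil height on the moduli space of degree $d$ maps.

**Theorem 10.** *Let $n\ge2$, and let $\Phi=(f_1,\dots,f_n)$ consist of maps of degree $d$ over $\overline{\mathbb Q}$, not all exceptional. Let $H$ be a non-preperiodic irreducible hypersurface over $\overline{\mathbb Q}$, of degree at most $D$, whose equation involves every coordinate. There are $c,E>0$, depending only on $n,d,D$, such that*
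$$\{p\in H(\overline{\mathbb Q}):\hat h_\Phi(p)<c\max\{1,h(\Phi)\}\}$$
*lies in a proper closed subset of $H$ of degree at most $E$.*

*Proof.* Conjugate so that $(\Phi,H)\in\mathcal P\setminus\Sigma$. Take $S$ and $m$ as in Proposition 9, and let $h_S$ be the height given by a projective embedding of $S$.

We need one more result, the height inequality [YZ, Theorem 6.2.2]. It says that, because $S^{[m]}$ is non-degenerate, $\hat h\ge c_1h_S-c_2$ on a dense Zariski open subset, for some constants $c_1>0$ and $c_2$. Because $S^{[m]}$ has no small sequence, we also have $\hat h\ge\varepsilon$ on a dense Zariski open subset, for some $\varepsilon>0$. Finally, $h(\Phi_s)\ll\max\{1,h_S(s)\}$ by functoriality of heights.

Hence $\hat h\ge mc\max\{1,h(\Phi_s)\}$ outside a proper closed subset $W\subset S^{[m]}$, for some $c>0$. Repeat the proof of Proposition 9 with this $W$, taking $\Pi$ to be the set in the statement. ∎

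By Zhang's inequality of successive minima [Zh], the normalized canonical height of $H$ is at least a constant depending on $n$ times its essential minimum. Theorem 10 therefore gives $\hat h_\Phi(H)\gg_{n,d,D}\max\{1,h(\Phi)\}$, which is [JY, Theorem 1.5].
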